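\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[Hurwitz orbits with the obvious invariants held fixed]{In which it is shown that, once the factors need not be reflections, every finite action of the braid group modulo its center occurs among the factorizations of a single permutation, with both obvious invariants held fixed}
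\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $m\ge 3$. We prove that every finite set on which the $m$-strand braid group acts, with its center acting trivially, is a union of Hurwitz orbits of factorizations of one permutation, taken up to conjugation. All of these factorizations generate the same alternating group, and all of their factors lie in one conjugacy class. Hence any finitely many covers of $\mathcal M_{0,m+1}$ are components of a single Hurwitz space. This is one case of a theorem about the alternating quotients of an arbitrary Fuchsian lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. The braid group $\BBB_m=\langle\sigma_1,\ldots,\sigma_{m-1}\rangle$ permutes the factorizations $g=g_1\cdots g_m$ of an element $g\in G$ by means of the \defn{Hurwitz moves}
\[
\sigma_i\colon(\ldots,\ g_i,\ g_{i+1},\ \ldots)\longmapsto(\ldots,\ g_{i+1},\ g_{i+1}^{-1}g_ig_{i+1},\ \ldots).
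\]
When $G$ is the symmetric group $\Symm_n$, the orbits describe the connected components of spaces of branched covers of the sphere. Two invariants of an orbit are obvious: the subgroup $H$ that the factors generate, and the multiset of their $H$-conjugacy classes. Lewis proposed that, for reflections, nothing more is needed.

\begin{conjecture}[{\cite{Lewis}, \cite[Conj.~1.1]{DL}}]\label{conj}
In a finite Coxeter group, the two obvious invariants separate the Hurwitz orbits on the reflection factorizations of any given element.
\end{conjecture}

This was established for Coxeter elements by Lewis and Reiner \cite{LR} and for parabolic quasi-Coxeter elements by Douvropoulos and Lewis \cite{DL}, and Wegener \cite{Wegener} has treated types $B$ and $D$. For arbitrary factors in a finite group, the Conway--Parker theorem \cite{FV,Wood} gives a similar classification, with one additional \emph{lifting invariant}, provided that each class is used sufficiently often in terms of the group.

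Here we ask how much the obvious invariants say when the factors are arbitrary permutations and their number is fixed. For $g$ in the alternating group $\Alt_n$ and a conjugacy class $C\subset\Alt_n$ that is stable under $\Symm_n$, put
\[
\Fac_m(g,C):=\bigl\{(g_1,\ldots,g_m)\in C^m : g_1\cdots g_m=g,\ \langle g_1,\ldots,g_m\rangle=\Alt_n\bigr\}\big/ Z_{\Symm_n}(g),
\]
where the centralizer of $g$ acts by simultaneous conjugation. Both invariants are constant on this set. The center of $\BBB_m$ acts trivially on it, because the full twist conjugates a factorization by $g^{\pm1}$.

Our main result for braid groups (Corollary~\ref{cor:braid}) is that this is the only restriction:
\begin{quote}
\emph{If $m\ge3$ and $S$ is any finite $\BBB_m$-set on which the center acts trivially, then for infinitely many $n$ there are $g$ and $C$ such that $S$ is isomorphic to a union of Hurwitz orbits in $\Fac_m(g,C)$.}
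\end{quote}
Thus we may prescribe any finite collection of orbits, with their exact stabilizers and multiplicities, for one value of the invariants. The lifting invariant is trivial in our examples (Remark~\ref{rem:lift}). Already for involutions, the number of orbits with the same invariants is unbounded (Corollary~\ref{cor:inv}). These statements follow from Theorem~\ref{thm:main}, which determines, for every Fuchsian lattice, the finite sets that occur among its alternating quotients with fixed local cycle types. We do not prove any new case of Conjecture~\ref{conj}; our results show how completely the principle behind it depends on the factors being reflections.

Earlier work realizes one orbit at a time. Diaz, Donagi and Harbater \cite{DDH} showed that every curve over $\overline{\mathbb Q}$ is birational to a Hurwitz space. Ellenberg and McReynolds \cite{EM} realized each finite-index subgroup of the level two subgroup of $\mathrm{SL}_2(\ZZ)$ containing $-1$ as the stabilizer of a cover of the punctured torus. The monodromy groups in these constructions are imprimitive. With simple monodromy, orbits of size one are known. They were found by Funar and Lochak \cite{FL} for closed surface groups, and by Chen, Lubotzky and Tiep \cite{CLT} for the free group of rank two; Hanany \cite{Hanany} obtained alternating examples for the latter group.

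The proof borrows several ideas. As in \cite{FL,CLT,Hanany}, we obtain invariant quotients by restricting an action of an automorphism group to the inner automorphisms. The action we use is on covers with one moving branch point, a construction that goes back to Kodaira and Parshin and is also used in \cite{DDH}. We identify its image by the method of Dunfield and Thurston \cite{DT}. As in \cite{EM}, homology covers are used to cut out stabilizers. To these we add a family of covers indexed by weight functions, for which the alternating quotient determines the whole weight function (Proposition~\ref{prop:recover}), while its local cycle types depend only on the total weight (Proposition~\ref{prop:types}).

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:covers} proves a lemma on covers with one branch point. Section~\ref{sec:main} contains the construction, the main theorem, and its consequences.

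\section{Fuchsian groups, surfaces, and finite quotients}\label{sec:background}

\subsection{Fuchsian groups and congruence sets}\label{sec:fuchsian}

Throughout, $\Lambda$ is a lattice in $\mathrm{PSL}_2(\mathbb R)$, and $\Gamma$ is a group of automorphisms of $\Lambda$ that contains the inner automorphisms and preserves the set of parabolic elements. Since $\Lambda$ has trivial center, we regard it as a normal subgroup of $\Gamma$. An element of $\Lambda$ is \defn{special} if it is elliptic or parabolic.

A subgroup $K\le\Lambda$ is \defn{deep} if it is characteristic, torsion-free and of finite index, and the closed surface obtained by filling the cusps of $\mathbb H^2/K$ has genus at least $2$. Every subgroup of finite index contains a deep one. Indeed, by residual finiteness we can make the ramification at all cusps as large as we like, and then the Riemann--Hurwitz formula gives the condition on the genus.

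\begin{definition}
Let $K$ be deep. A finite $\Gamma$-set $S$ has \defn{level $K$} if $\Lambda$ acts trivially on $S$, and so does every $\gamma\in\Gamma$ that induces the identity on $\Lambda/K$. A \defn{congruence set} is a finite $\Gamma$-set that has level $K$ for some deep $K$.
\end{definition}

A set of level $K$ also has level $K'$ for any deep $K'\le K$. Every finite $\Gamma$-stable set of finite-index normal subgroups of $\Lambda$ is a congruence set: take $K$ inside their intersection.

\begin{example}\label{ex:braid}
For $m\ge3$ and $2\le e\le\infty$, let $\Lambda_{m,e}$ be the free product of $m$ cyclic groups $\langle x_1\rangle,\ldots,\langle x_m\rangle$ of order $e$. It is a lattice. Its quotient orbifold is a sphere with $m$ cone points of order $e$ (cusps, if $e=\infty$) and one further cusp, which corresponds to $x_1\cdots x_m$. Artin's action of $\BBB_m$ on $\Lambda_{m,e}$ preserves the parabolic elements and induces the Hurwitz action on $\Hom(\Lambda_{m,e},G)\subseteq G^m$. Let $\Gamma_{m,e}$ be the group generated by these automorphisms and the inner ones. The elements $x_i$ lie in one $\Gamma_{m,e}$-orbit. For $e=\infty$, the quotient $\Gamma_{m,\infty}/\Lambda_{m,\infty}$ is $\BBB_m$ modulo its center.
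\end{example}

The following is the congruence subgroup property in genus zero.

\begin{theorem}[{\cite{DDH,Asada}; see \cite[Thm.~1.1]{McR}}]\label{thm:csp}
Every finite $\Gamma_{m,\infty}$-set on which $\Lambda_{m,\infty}$ acts trivially is a congruence set.
\end{theorem}

The references state this for pure mapping classes. That case suffices, since a braid that acts trivially on $H_1(\Lambda_{m,\infty};\ZZ/2)$ is pure.

\subsection{Surfaces}

Let $X$ be a closed oriented surface of genus at least $2$, let $P\in X$, and let $\Mod(X,P)$ be the group of orientation-preserving mapping classes that fix $P$. A \defn{handle} is a subsurface homeomorphic to a torus with one boundary component. We use the following standard facts; for (S1)--(S4) see \cite[Ch.~4--6 and 8]{FM}.

\begin{enumerate}[(S1)]
\item Every isomorphism $\pi_1(X,P)\to\pi_1(X',P')$ is induced by a homeomorphism of pairs, unique up to isotopy. The inner automorphisms correspond to the \defn{pushes}, which drag $P$ along loops. The push along a simple loop is a product of one Dehn twist and the inverse of another, about disjoint curves.
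\item If $X$ has genus at least $3$, then $\Mod(X,P)$ is perfect.
\item For every $M$, the group $\Mod(X,P)$ maps onto the symplectic group of $H_1(X;\ZZ/M)$.
\item A finite group of conformal automorphisms of $X$ acts faithfully on $H_1(X;\ZZ/3)$.
\item Let $X'\to X$ be a connected unramified cover with finite abelian deck group $D$. Take homology or cohomology of $X'$ with coefficients in a finite field or in $\ZZ_p$, where the coefficient ring contains $|D|^{-1}$ and the roots of unity of order the exponent of $D$. Then the eigenspace of each nontrivial character of $D$ has rank $-\chi(X)$, and that of the trivial character has rank $2-\chi(X)$. (Compute the Euler characteristic of the corresponding local system.)
\item Let $f,f'$ be orientation-preserving periodic homeomorphisms of the same order, on surfaces of the same genus. Suppose that, for each $j$ with $f^j\ne1$ and each angle, $f^j$ and $f'^j$ have equally many fixed points with that rotation angle. Then $f$ and $f'$ are conjugate \cite{Nielsen,Edmonds}. The conjugacy can be chosen to send a given fixed point of $f$ to a given fixed point of $f'$ with the same angle.
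\end{enumerate}
The last assertion of (S6) holds because a half twist exchanging two branch points with equal monodromy lifts to any cyclic cover.

\subsection{Finite quotients}

Theorem~\ref{thm:clp} extends a theorem of Dunfield and Thurston \cite{DT} to branched covers.

\begin{theorem}[{Catanese--L\"onne--Perroni \cite[Thm.~3.4]{CLP}}]\label{thm:clp}
Let $G$ be a finite group with $H_2(G;\ZZ)=0$, and let $C$ be a nontrivial conjugacy class. If the genus of $X$ is sufficiently large, then any two surjections $\pi_1(X\smallsetminus P)\to G$ that send the positive loop around $P$ into $C$ differ by an element of $\Mod(X,P)$ and an automorphism of $G$.
\end{theorem}

The result in \cite{CLP} classifies the orbits for any finite group by an invariant $\varepsilon$. When $H_2(G;\ZZ)=0$, this invariant is determined by $C$; see Definition~2.4, the surjection following it, and Remark~3.2 there.

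We also need two facts from finite group theory. First, if $N_1,\ldots,N_k$ are distinct normal subgroups of a group $F$ and each $F/N_i$ is nonabelian simple, then $F\to\prod F/N_i$ is onto \cite{Hall}. Second, a permutation group of degree at least $12$ that is transitive on $6$-element subsets contains the alternating group. Indeed, it is $6$-transitive by \cite{LW}, and the classification of finite simple groups then gives the claim \cite[Ch.~4]{Cameron}.

\section{Covers with one branch point}\label{sec:covers}

Let $T$ be the Mathieu group $M_{11}$. It is simple of order $2^4\cdot3^2\cdot5\cdot11$, its Schur multiplier is trivial, and it has one class of involutions \cite{Atlas}.

\begin{definition}
Let $\Omega(X,P)$ be the set of normal subgroups of $\pi_1(X\smallsetminus P)$ whose quotient is isomorphic to $T$ and in whose quotient a small loop around $P$ becomes an involution. An element of $\Omega(X,P)$ is \defn{trivial on} a curve or subsurface of $X\smallsetminus P$ if it contains its fundamental group.
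\end{definition}

Any homeomorphism of pairs induces a bijection between these sets, whether or not it preserves orientation. By (S1), we may therefore write $\Omega(H)$ for a closed surface group $H$, and $\Omega(H)$ is functorial for group isomorphisms. Its size depends only on the genus.

\begin{lemma}\label{lem:omega}
The size of $\Omega=\Omega(X,P)$ tends to infinity with the genus of $X$. There is a number $g_*$ such that the following hold when the genus is at least $g_*$.
\begin{enumerate}[(a)]
\item If a homeomorphism $f$ of $(X,P)$ carries some handle $Z\subset X\smallsetminus P$ to a handle disjoint from $Z$, then $f$ acts nontrivially on $\Omega$.
\item The push along a simple loop acts on $\Omega$ with order dividing $|T|$.
\item Both $\Mod(X,P)$ and its subgroup of pushes have image $\Alt(\Omega)$, and $|\Omega|\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two disjoint handles in $X\smallsetminus P$ may be taken as the first two in a standard system of generators $(\alpha_i,\beta_i)$ for the free group $\pi_1(X\smallsetminus P)$. The loop around $P$ is $\prod[\alpha_i,\beta_i]$. Choose generators $u,v$ of $T$ and send the first three pairs to $(1,1)$, $(u,1)$, $(v,1)$. Since $T$ is perfect, a bounded number of further pairs can be given values whose commutators multiply to an involution. Send each remaining pair to $(t,1)$, with $t\in T$ arbitrary.

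This shows that $|\Omega|\to\infty$. It also gives an $\omega\in\Omega$ that is trivial on $Z$ but not on $f(Z)$. Since $f\omega$ is trivial on $f(Z)$, part (a) follows.

The $k$th power of a Dehn twist about a curve $c$ changes a loop by inserting copies of $c^{\pm k}$. If $k=|T|$, it therefore fixes every homomorphism to $T$. Part (b) now follows from (S1).

For (c), six distinct elements of $\Omega$ define a surjection onto $T^6$. It sends the loop around $P$ to a $6$-tuple of involutions, and all such tuples are conjugate. By the K\"unneth formula, $H_2(T^6;\ZZ)=0$. Automorphisms of $T^6$ permute its six simple factors, so Theorem~\ref{thm:clp} shows that in large genus $\Mod(X,P)$ is transitive on the $6$-element subsets of $\Omega$. Its image therefore contains $\Alt(\Omega)$, and equals $\Alt(\Omega)$ by (S2).

The pushes form a normal subgroup, so it remains to find one that acts nontrivially. Take a nonseparating simple loop $a$ through $P$, and a simple closed curve $b\subset X\smallsetminus P$ crossing it once. The push along $a$ takes $b$ to a curve $b'$ such that $b$ and $b'$, after an isotopy, bound an annulus containing $P$. Choose $\omega$ trivial on a handle that contains $b$. Then $b'$ maps to an involution in the quotient by $\omega$. The image of $\omega$ under the push is trivial on $b'$, so it differs from $\omega$.
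\end{proof}

\section{Main result}\label{sec:main}

Fix $\Lambda$ and $\Gamma$ as in Section~\ref{sec:fuchsian}, and fix a deep subgroup $K$. We build a tower of unramified covers of closed surfaces $X_w\to X_2\to X_1\to X_0$, and then apply Lemma~\ref{lem:omega} at the top.

\subsection{The tower}

Let $X_0$ be the surface obtained by filling the cusps of $\mathbb H^2/K$. Its fundamental group $\Pi_0$ is the quotient of $K$ by the subgroup generated by the parabolic elements of $K$. Hence $\Gamma$ acts on $\Pi_0$, and the subgroup $K$ acts by inner automorphisms.

Let $\overline\Lambda$ be the quotient of $\Lambda$ by the same subgroup. It is the group of all lifts, to the universal cover $\widetilde X_0$, of the group $\Lambda/K$ of conformal automorphisms of $X_0$. A special element $x\in\Lambda$ becomes a rotation $\bar x$ of $\widetilde X_0$, whose order is that of $x$ in $\Lambda/K$.

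Put $D=H_1(X_0;\ZZ/3)$. Let $\Pi_1$ be the kernel of $\Pi_0\to D$, and let $X_1$ be the corresponding cover. Its genus $g_1$ is greater than $2$.

\begin{lemma}\label{lem:chars}
There are an integer $N$ and two distinct $\Gamma$-orbits $O,O'$ of nonzero elements of $\Hom(\Pi_1,\ZZ/N)$ with the following property. If $\gamma\in\Gamma$ fixes some element of $O\cup O'$, then $\gamma$ induces the identity on $\Lambda/K$; if moreover $\gamma\in\Lambda$, then $\gamma\in K$.
\end{lemma}

\begin{proof}
List the nontrivial characters of $D$ as $\chi_1,\ldots,\chi_k$. Choose distinct primes $q_0,q_1,\ldots,q_k$, all congruent to $1$ modulo $3$, and for $j\ge1$ regard $\chi_j$ as taking values in $\FF_{q_j}^\times$. By (S5), there is a nonzero eigenvector $\psi_j\in\Hom(\Pi_1,\FF_{q_j})$ for $D$ with character $\chi_j$. Let $\psi_0$ be any nonzero element of $\Hom(\Pi_1,\FF_{q_0})$.

Put $N=q_0q_1\cdots q_k$, so that $\ZZ/N=\prod\FF_{q_j}$. Let $O$ be the orbit of $(0,\psi_1,\ldots,\psi_k)$ and $O'$ the orbit of $(\psi_0,\psi_1,\ldots,\psi_k)$. These two homomorphisms have different orders, so $O\ne O'$.

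An element fixing either homomorphism fixes each $\psi_j$ with $j\ge 1$, and hence its eigencharacter $\chi_j$. So it acts trivially on $D$. Because the kernel of the action on $D$ is normal, the same holds for any $\gamma$ that fixes an element of $O\cup O'$. For $a\in\Lambda$, the element $\gamma(a)=\gamma a\gamma^{-1}$ then acts on $D$ as $a$ does. By (S4), $\gamma(a)\equiv a$ modulo $K$. The last assertion is also immediate from (S4).
\end{proof}

Put $E=H_1(X_1;\ZZ/N)$. Let $\Pi_2$ be the kernel of $\Pi_1\to E$, and let $X_2$ be the corresponding cover. Choose a prime $p\equiv1\pmod N$ with $p>\max(11,g_*)$, and identify $\ZZ/N$ with the group of $N$th roots of unity in $\ZZ_p$. Under the action of $E$ we have a decomposition
\[
V:=H_1(X_2;\ZZ_p)=\bigoplus_{\theta\in\Hom(\Pi_1,\ZZ/N)}V_\theta .
\]
Here $V_\theta$ has rank $2g_1-2$ for $\theta\ne0$, and $\gamma V_\theta=V_{\gamma\theta}$ for $\gamma\in\Gamma$. The intersection form is $E$-invariant. Therefore the nonzero summand $V_0$ is orthogonal to all of the others, and the form is unimodular on $V_0$.

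\begin{definition}
A \defn{weight} is a nonzero $\Lambda$-invariant function $w\colon O\cup O'\to\ZZ_{\ge0}$. Its \defn{total} is $|w|=\sum_\theta w(\theta)$. Set
\[
A_w=\bigoplus_{\theta\in O\cup O'}V_\theta/p^{w(\theta)}V_\theta,\qquad H_w=\ker(\Pi_2\twoheadrightarrow A_w),
\]
and let $X_w\to X_2$ be the cover corresponding to $H_w$.
\end{definition}

This cover has degree $p^{(2g_1-2)|w|}$. So the genus of $X_w$ depends only on $|w|$ and exceeds $p>g_*$.

The group $\Gamma$ permutes the weights, and $\gamma H_w=H_{\gamma w}$. In particular, $\Lambda$ acts on the surface group $H_w$. It acts by orientation-preserving automorphisms, and these include all of the inner ones. By Lemma~\ref{lem:omega}(c), we obtain a \emph{surjection}
\[
\rho_w\colon\Lambda\longrightarrow\Alt(\Omega(H_w)).
\]
Write $N_w$ for its kernel. The isomorphism $\gamma\colon H_w\to H_{\gamma w}$ carries the action of $a\in\Lambda$ to that of $\gamma(a)$. Hence, by the functoriality of $\Omega$,
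\begin{equation}\label{eq:equiv}
\gamma N_w=N_{\gamma w}\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\subsection{What the alternating quotient determines}

\begin{proposition}\label{prop:recover}
If $N_w=N_{w'}$, then $w=w'$.
\end{proposition}

\begin{proof}
Fix $\theta\in O\cup O'$, and let $M$ be a power of $p$ whose exponent is at least every value of $w$ and of $w'$. Choose a vector $v$ belonging to a basis of $V_\theta$, and vectors $b,b'\in V_0$ with intersection number $1$. Since $v$ is orthogonal to $b$ and $b'$, the three vectors belong to a symplectic basis of $V/MV$. By (S3), there are a simple loop $a$ through the base point $P\in X_2$ and a handle $Z$ disjoint from $a$ such that, modulo $M$, the class of $a$ is $v$ and the homology of $Z$ is spanned by $b$ and $b'$.

Choose $\hat a\in K$ mapping to $a\in\Pi_2$. We claim that the largest power of $p$ dividing the order of $\rho_w(\hat a)$ is $p^{w(\theta)}$. The claim applies equally to $w'$, with the same element $\hat a$. It therefore gives $w(\theta)=w'(\theta)$, as required.

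The image of $a$ in $A_w$ has order $d=p^{w(\theta)}$. The loop $a^d$ lifts to a simple loop in $X_w$, and $\hat a^d$ acts on $H_w$ as a push along that loop. By Lemma~\ref{lem:omega}(b), the order of $\rho_w(\hat a)$ divides $d\,|T|$. Note that $p$ does not divide $|T|$.

It remains to show that $\rho_w(\hat a^j)\ne1$ whenever $d\nmid j$. Conjugation by $a^j$ on $\Pi_2$ is induced by a push $\phi$. This is the end of an isotopy from the identity, supported in an annulus around $a$ that misses $Z$. Lift the isotopy to $X_w$. It ends at a homeomorphism $f_0$ that is the identity on the preimage of $Z$ and sends the base point $\widetilde P$ to $\tau\widetilde P$, where $\tau\in A_w$ is the deck transformation defined by $a^{\pm j}$. We have $\tau\ne1$ because $d\nmid j$.

The lift of $\phi$ that fixes $\widetilde P$ is $f=\tau^{-1}f_0$, and it induces the action of $\hat a^j$ on $H_w$. Since $V_0$ maps to zero in $A_w$, the preimage of $Z$ consists of disjoint copies of $Z$, permuted freely by $A_w$. Thus $f$ carries each copy to a different one. Lemma~\ref{lem:omega}(a) gives $\rho_w(\hat a^j)\ne1$.
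\end{proof}

By contrast, the special elements detect nothing beyond the total of the weight.

\begin{proposition}\label{prop:types}
Let $x\in\Lambda$ be special. The cycle type of $\rho_w(x)$ depends on $w$ only through $|w|$. The order of $\rho_w(x)$ is the order of $x$ in $\Lambda/K$.
\end{proposition}

\begin{proof}
The rotation $\bar x$ normalizes $\Pi_2$ and $H_w$. So it induces conformal automorphisms $f_2$ of $X_2$ and $f_w$ of $X_w$, of the same order as $\bar x$. Take the images of its center as base points. Then $f_w$ fixes the base point, rotates about it through an angle independent of $w$, and induces the action of $x$ on $H_w$.

By Lemma~\ref{lem:chars}, the group $\langle\bar x\rangle$ acts freely on $O\cup O'$. Hence any nontrivial subgroup $U=\langle\bar x^j\rangle$ permutes the summands of $A_w$ freely. So $A_w$ is an induced $U$-module, and
\[
H^1(U,A_w)=0,\qquad |A_w^U|=|A_w|^{1/|U|}.
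\]

Let $y$ be a fixed point of $f_2^j$. The fiber of $X_w$ over $y$ is an $A_w$-torsor with a compatible action of $U$. It contains a fixed point because $H^1(U,A_w)=0$, and so it contains exactly $|A_w|^{1/|U|}$ fixed points. Since the cover is unramified, the angle of $f_w^j$ at each of them is the angle of $f_2^j$ at $y$. Every fixed point of $f_w^j$ arises in this way.

Thus all of the data in (S6) depend only on $|w|$. If $|w|=|w'|$, there is therefore a homeomorphism of pointed surfaces that conjugates $f_w$ to $f_{w'}$. The induced bijection $\Omega(H_w)\to\Omega(H_{w'})$ conjugates $\rho_w(x)$ to $\rho_{w'}(x)$.

For the statement about orders, we must show that each power $f=f_w^j$ of prime order $\ell$ acts nontrivially on $\Omega(H_w)$. The invariants of $\bar x^j$ in $V$ have rank at least $2g_1-2\ge4$, as one sees by summing over the orbit of a summand $V_\theta$ with $\theta\in O$. So $X_2/\langle f_2^j\rangle$ has genus at least $2$, and hence so does $X_w/\langle f\rangle$.

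In the latter surface, choose a subsurface of genus $2$ with one boundary component that contains no branch point. Over it, the cyclic cover is defined by a linear form on $(\ZZ/\ell)^4$. This form vanishes on some pair of vectors with intersection number $1$, and by (S3) that pair is the homology of a handle. The $\ell$ lifts of this handle avoid the base point and are permuted cyclically by $f$. Now apply Lemma~\ref{lem:omega}(a).
\end{proof}

\subsection{The theorem and its consequences}

For $n>6$, every automorphism of $\Alt_n$ comes from $\Symm_n$. So the elements of a group isomorphic to $\Alt_n$ have well-defined cycle types.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a lattice in $\mathrm{PSL}_2(\mathbb R)$, and let $\Gamma$ be a group of automorphisms of $\Lambda$ that contains the inner ones and preserves the set of parabolic elements. Let $S$ be a finite $\Gamma$-set of level $K$. Then, for infinitely many $n$, there is an injective $\Gamma$-equivariant map
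\[
S\longrightarrow\{N\trianglelefteq\Lambda:\Lambda/N\cong\Alt_n\},\qquad s\longmapsto N(s),
\]
such that the image in $\Lambda/N(s)$ of each special element $x$ has a cycle type independent of $s$, and has the same order as the image of $x$ in $\Lambda/K$.
\end{theorem}

\begin{proof}
We may assume that $S$ is nonempty. Let $S_1,\ldots,S_r$ be its orbits, choose $s_i\in S_i$, and let $\Delta_i$ be the stabilizer of $s_i$. Fix $\psi\in O$. Since $S$ has level $K$, Lemma~\ref{lem:chars} shows that $\Delta_i$ contains both $\Lambda$ and the stabilizer of $\psi$. It follows that the set $\Delta_i\psi$ is $\Lambda$-invariant, has $|O|/|S_i|$ elements, and has setwise stabilizer exactly $\Delta_i$.

Define weights
\[
w_i(\theta)=\begin{cases}
i\,|S_i|\,|O'| & \text{if }\theta\in\Delta_i\psi,\\
0 & \text{if }\theta\in O\smallsetminus\Delta_i\psi,\\
(r-i)\,|O| & \text{if }\theta\in O'.
\end{cases}
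\]
The stabilizer of $w_i$ is $\Delta_i$. The $w_i$ lie in distinct $\Gamma$-orbits, because they take distinct constant values on $O'$. All of them have the same total,
\[
|w_i|=i\,|O|\,|O'|+(r-i)\,|O|\,|O'|=r\,|O|\,|O'|.
\]
So $\gamma s_i\mapsto\gamma w_i$ is a well-defined equivariant injection from $S$ into the weights of this total.

Put $N(\gamma s_i)=N_{\gamma w_i}$. This map is equivariant by \eqref{eq:equiv} and injective by Proposition~\ref{prop:recover}. The number $n=|\Omega(H_w)|$ depends only on $|w|$, and Proposition~\ref{prop:types} gives the assertions about special elements. Finally, by Dirichlet's theorem we may take $p$ arbitrarily large. The genus of $X_w$ then tends to infinity, and so does $n$, by Lemma~\ref{lem:omega}.
\end{proof}

As noted in Section~\ref{sec:fuchsian}, only congruence sets can be embedded in this way. So Theorem~\ref{thm:main} is a complete characterization. For braid groups, the congruence condition is automatic.

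\begin{corollary}\label{cor:braid}
Let $m\ge3$, and let $S$ be a finite $\BBB_m$-set on which the center acts trivially. For infinitely many $n$, there are $g\in\Alt_n$ and a conjugacy class $C\subset\Alt_n$ such that $S$ is isomorphic to a union of Hurwitz orbits in $\Fac_m(g,C)$. The order of the elements of $C$ may be taken to be even and independent of $n$.
\end{corollary}

\begin{proof}
Take $\Lambda=\Lambda_{m,\infty}$ and $\Gamma=\Gamma_{m,\infty}$. By Theorem~\ref{thm:csp}, $S$ has level $K$ for some deep $K$. We may shrink $K$ so that it lies in the kernel of $\Lambda\to H_1(\Lambda;\ZZ/2)$. Then each $x_i$ has even order in $\Lambda/K$.

Apply Theorem~\ref{thm:main}, and choose surjections $\rho_s\colon\Lambda\to\Alt_n$ with kernels $N(s)$. If $x_i=\gamma(x_1)$, then by equivariance $\rho_s(x_i)$ has the cycle type of $\rho_{\gamma^{-1}s}(x_1)$. So all of the permutations $\rho_s(x_i)$ have one cycle type. That type includes an even cycle, and therefore defines a single class $C$ of $\Alt_n$.

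The element $x_1\cdots x_m$ is special too. After conjugating each $\rho_s$ in $\Symm_n$, we may thus assume that $\rho_s(x_1\cdots x_m)=g$ for all $s$. Two surjections with this value on $x_1\cdots x_m$ have the same kernel exactly when they are conjugate under $Z_{\Symm_n}(g)$. Hence $s\mapsto(\rho_s(x_1),\ldots,\rho_s(x_m))$ is an equivariant injection $S\to\Fac_m(g,C)$.
\end{proof}

\begin{remark}\label{rem:lift}
For large $n$, the permutations in $C$ have an even cycle and, because their order is fixed, two cycles of equal length. By Schur's description of the classes of the double cover of $\Alt_n$ \cite[Ch.~3]{HH}, the preimage of $C$ in that cover is a single conjugacy class. So the lifting invariant is trivial, and it does not separate any of our orbits.
\end{remark}

Let $\mathcal M_{0,m+1}$ be the moduli space of $m+1$ ordered points on $\mathbb P^1$. Consider the branched covers of $\mathbb P^1$ of degree $n$ with monodromy group $\Alt_n$ and prescribed cycle types over these points. They are parametrized by a finite unramified cover of $\mathcal M_{0,m+1}$, which we call a \defn{Hurwitz space of $\Alt_n$-covers}.

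\begin{corollary}
For $m\ge3$, every finite unramified cover of $\mathcal M_{0,m+1}$, connected or not, is isomorphic to a union of components of a single Hurwitz space of $\Alt_n$-covers, for infinitely many $n$. In particular, any finitely many irreducible curves over $\overline{\mathbb Q}$ are birational over $\mathbb C$ to distinct components of one such space with four branch points.
\end{corollary}

\begin{proof}
The fundamental group of $\mathcal M_{0,m+1}$ is the pure braid group on $m$ strands modulo its center. The fiber of the given cover embeds, equivariantly for this group, in the $\BBB_m$-set induced from it. Apply Corollary~\ref{cor:braid} to that set, and observe that $\Fac_m(g,C)$ is the fiber of the Hurwitz space with cycle types $C,\ldots,C$ and that of $g^{-1}$. The second statement follows from Belyi's theorem, since $\mathcal M_{0,4}=\mathbb P^1\smallsetminus\{0,1,\infty\}$.
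\end{proof}

We can also prescribe the order of the factors. In particular, the analogue of Conjecture~\ref{conj} fails for involutions, for every number of factors beyond two.

\begin{corollary}\label{cor:inv}
Let $m\ge3$ and $2\le e<\infty$, and let $S$ be a congruence set for $\Gamma_{m,e}$. For infinitely many $n$, there are $g\in\Alt_n$ and a class $C\subset\Alt_n$ of elements of order $e$ such that $S$ is isomorphic to a union of Hurwitz orbits in $\Fac_m(g,C)$. In particular, $\Fac_m(g,C)$ can contain arbitrarily many points fixed by all of $\BBB_m$.
\end{corollary}

\begin{proof}
Repeat the proof of Corollary~\ref{cor:braid} with $\Lambda_{m,e}$, using a level $K$ of $S$. Since $K$ is torsion-free, each $x_i$ has order $e$ in $\Lambda_{m,e}/K$. For $n>e^2$, a permutation of order $e$ has two cycles of equal length, so its cycle type defines a single class of $\Alt_n$. For the last assertion, note that a finite set with trivial action is a congruence set.
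\end{proof}

\begin{remark}
The degrees $n$ produced here are enormous, and we do not know whether all large degrees occur. Our factors are even permutations, so none of them is a reflection. We also do not know whether some number of transpositions among the factors, bounded independently of $n$, restores the classification of factorizations generating $\Symm_n$ by their product and conjugacy classes.
\end{remark}

\begin{thebibliography}{CLP16}

\bibitem[Asa01]{Asada} M.~Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}, J. Pure Appl. Algebra \textbf{159} (2001), 123--147.

\bibitem[Atlas]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Cam99]{Cameron} P.~J. Cameron, \emph{Permutation groups}, Cambridge University Press, 1999.

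\bibitem[CLP16]{CLP} F.~Catanese, M.~L\"onne, and F.~Perroni, \emph{Genus stabilization for the components of moduli spaces of curves with symmetries}, Algebr. Geom. \textbf{3} (2016), 23--49. Numbering as in arXiv:1301.4409.

\bibitem[CLT23]{CLT} W.~Y. Chen, A.~Lubotzky, and P.~H. Tiep, \emph{Finite simple characteristic quotients of the free group of rank 2}, arXiv:2308.14302.

\bibitem[DDH89]{DDH} S.~Diaz, R.~Donagi, and D.~Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. \textbf{59} (1989), 737--746.

\bibitem[DL22]{DL} T.~Douvropoulos and J.~B. Lewis, \emph{In which it is proven that, for each parabolic quasi-Coxeter element in a finite real reflection group, the orbits of the Hurwitz action on its reflection factorizations are distinguished by the two obvious invariants}, arXiv:2209.00774.

\bibitem[DT06]{DT} N.~M. Dunfield and W.~P. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

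\bibitem[Edm82]{Edmonds} A.~L. Edmonds, \emph{Surface symmetry I}, Michigan Math. J. \textbf{29} (1982), 171--183.

\bibitem[EM12]{EM} J.~S. Ellenberg and D.~B. McReynolds, \emph{Arithmetic Veech sublattices of $\mathrm{SL}(2,\ZZ)$}, Duke Math. J. \textbf{161} (2012), 415--429.

\bibitem[FL18]{FL} L.~Funar and P.~Lochak, \emph{Profinite completions of Burnside-type quotients of surface groups}, Comm. Math. Phys. \textbf{360} (2018), 1061--1082.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FV91]{FV} M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem[Hal36]{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem[Han25]{Hanany} L.~Hanany, \emph{The Yang--Baxter equation and characteristic finite simple quotients of the free group of rank 2}, arXiv:2510.03210.

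\bibitem[HH92]{HH} P.~N. Hoffman and J.~F. Humphreys, \emph{Projective representations of the symmetric groups}, Oxford University Press, 1992.

\bibitem[Lew20]{Lewis} J.~B. Lewis, \emph{A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups}, arXiv:2001.08238.

\bibitem[LR16]{LR} J.~B. Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. \textbf{22} (2016), 1457--1486.

\bibitem[LW65]{LW} D.~Livingstone and A.~Wagner, \emph{Transitivity of finite permutation groups on unordered sets}, Math. Z. \textbf{90} (1965), 393--403.

\bibitem[McR09]{McR} D.~B. McReynolds, \emph{The congruence subgroup problem for braid groups: Thurston's proof}, arXiv:0901.4663.

\bibitem[Nie37]{Nielsen} J.~Nielsen, \emph{Die Struktur periodischer Transformationen von Fl\"achen}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{15} (1937), 1--77.

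\bibitem[Weg26]{Wegener} P.~Wegener, \emph{Hurwitz equivalence of reflection factorizations in types $B$ and $D$}, arXiv:2609.27060.

\bibitem[Woo21]{Wood} M.~M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. \textbf{8} (2021), Paper No.~21.

\end{thebibliography}

\end{document}
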